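\documentclass[11pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\title{\bfseries A short proof of spectral bounds for $f$-Laplace-type operators on gradient Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of F.~He's eigenvalue and counting function estimates on complete gradient Ricci shrinkers. The counting estimate comes from applying the logarithmic Sobolev inequality to a section of largest $L^p$ norm in a spectral subspace. The constants are explicit. In the bound valid on every shrinker the constant depends only on the dimension. In the refinement for slower volume growth it also contains the entropy, a dependence which is present in He's proof but missing from the statement.
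\end{abstract}

% =====================================================
\section{Introduction}\label{sec:intro}

Let $(M^n,g,f)$, $n\ge2$, be a gradient Ricci shrinker, that is, a connected complete Riemannian manifold with a smooth function $f$ such that
\begin{equation}\label{eq:shrinker}
\Ric+\nabla^2f=\tfrac12g,\qquad S+|\nabla f|^2=f .
\end{equation}
Here $S$ is the scalar curvature, and the second equation fixes the additive constant in $f$. The sublevel sets of $f$ and Perelman's entropy are
\[
\Omega_R:=\{f\le R\},\qquad \bm\mu:=\log\int_M(4\pi)^{-n/2}e^{-f}\,dv .
\]

The $f$-Laplacian $\Delta_f=\Delta-\nabla_{\nabla f}$ acts on $L^2(e^{-f}dv)$. By Hein--Naber~\cite{HeinNaber} and Cheng--Zhou~\cite{ChengZhou}, the spectrum of $-\Delta_f$ is a sequence $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$ with $\lambda_1\ge\frac12$. He~\cite{He} estimated $\lambda_k$ from both sides by the growth of $\Vol(\Omega_R)$, with sharp exponents, and Yan~\cite{Yan} has since established the Weyl law. The purpose of this paper is to prove He's estimates by a much shorter route. We begin with the easier one, \cite[Theorem~1.1]{He}.

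\begin{theorem}[Upper bound for eigenvalues]\label{thm:upper}
If $\Vol(\Omega_R)\ge c_0R^{\alpha/2}$ for all $R\ge1+\frac n2$, where $c_0>0$ and $\alpha\in[1,n]$, then
\[
\lambda_k(-\Delta_f)\le C(n,c_0)\,k^{\frac2{n+\alpha}},\qquad k\ge1 .
\]
\end{theorem}

The main theorem concerns a Hermitian vector bundle $E\to M$ with a compatible connection, and an operator
\begin{equation}\label{eq:L}
L=-\Delta+\nabla_{\nabla f}+A,\qquad A\ge-C_A,
\end{equation}
where $A$ is a smooth symmetric endomorphism and $C_A\ge0$ is a constant. As usual, $L$ is made self-adjoint in $L^2(e^{-f}dv)$ by closing its quadratic form on compactly supported smooth sections. We write $\mathcal N_L(\lambda)$ for the number of its eigenvalues in $(-\infty,\lambda]$.

\begin{theorem}[Counting function estimate]\label{thm:counting}
Let $\lambda\ge0$ and $a=n+4(\lambda+C_A)$. On every gradient Ricci shrinker,
\begin{align}
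\mathcal N_L(\lambda)&\le\rank(E)\Bigl(\frac{ea}{n}\Bigr)^{n},\label{eq:universal}\\
\mathcal N_L(\lambda)&\le2\rank(E)\Bigl(\frac{ea}{8\pi n}\Bigr)^{n/2}e^{-\bm\mu}\Vol(\Omega_{2a}).\label{eq:volume}
\end{align}
In particular, if for some $\beta\in[1,n]$ and $C_V>0$ we have
\begin{equation}\label{eq:growth}
\Vol(\Omega_R)\le C_VR^{\beta/2},\qquad R\ge n,
\end{equation}
then
\begin{equation}\label{eq:beta}
\mathcal N_L(\lambda)\le C(n)\,C_Ve^{-\bm\mu}\rank(E)\,(1+\lambda+C_A)^{\frac{n+\beta}2}.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.2]{He}, with one difference in the constant. There $C_V=C(n)$, and \eqref{eq:beta} is stated without the factor $e^{-\bm\mu}$. The proof in \cite{He} does produce this factor: the covering number \cite[(5.6)]{He} is obtained by dividing by the noncollapsing constant $c(n)e^{\bm\mu}$ of \cite[Lemma~2.7]{He}, which is then absorbed into $C(n)$. Thus \eqref{eq:beta} is exactly what that proof establishes. For $\beta=n$, inequality \eqref{eq:universal} recovers the statement as printed, with a purely dimensional constant. For $\beta<n$ we do not prove the entropy-free statement, and Remark~\ref{rem:entropy} shows that it would impose a strong restriction on all compact shrinkers. The entropy does cancel for every $\beta$ if growth is measured relative to $\Omega_n$, that is, if $C_V=C(n)\Vol(\Omega_n)$, because $e^{-n}\Vol(\Omega_n)\le(4\pi)^{n/2}e^{\bm\mu}$.

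\begin{corollary}[Lower bound for eigenvalues]\label{cor:lower}
For $k\ge1$ we have $\lambda_k(-\Delta_f)\ge c(n)k^{1/n}$. If \eqref{eq:growth} holds, then also
\[
\lambda_k(-\Delta_f)\ge c(n)\bigl(e^{\bm\mu}k/C_V\bigr)^{\frac2{n+\beta}} .
\]
\end{corollary}

The proof of the counting estimate in \cite{He} is local. It uses a conformal change of metric, local Sobolev inequalities, Agmon estimates, a covering with a partition of unity, and heat kernel bounds on each ball. The logarithmic Sobolev inequality of Li--Wang~\cite{LiWang} enters there only to bound the number of balls. We use that same inequality globally, and none of the other steps is then needed. After conjugation, take orthonormal eigensections $u_1,\dots,u_N$ with eigenvalues at most $a$, and let $\rho=\sum|u_i|^2$. An extremal argument in their span gives $\rho\le C(n)\rank(E)e^{-\bm\mu}a^{n/2}$ everywhere. By Chebyshev's inequality, at least half of the mass $\int\rho=N$ lies in $\Omega_{2a}$. These two facts give \eqref{eq:volume}.

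The ingredients have a history. Counting eigensections through the sup norm of their linear combinations is the method of P.~Li~\cite{Li}, who used Moser iteration; for the use of the largest ratio $\|u\|_p/\|u\|_2$ on an invariant subspace, compare Aubry~\cite{Aubry}. Differentiating an $L^p$ norm in $p$ is Gross's idea~\cite{Gross}, and our Proposition~\ref{prop:sup} is a stationary version of the ultracontractivity argument of Davies--Simon~\cite{DaviesSimon}. On shrinkers, Wu~\cite{Wu1,Wu2} deduced heat kernel and eigenvalue bounds for $-\Delta+S/4$, and a Rozenblum--Cwikel--Lieb inequality, from the inequality of Li--Wang. The closest work is that of B.~Wang and J.~Wang~\cite{WangWang}, who apply this inequality to the conjugated $f$-Laplacian, as we do, and prove scalar heat kernel bounds with decay in $f$. Taking the trace of those bounds and adding a semigroup domination theorem would also give Theorem~\ref{thm:counting}, up to dimensional constants. The argument below needs no heat kernel, decay estimate or domination theorem.

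As in \cite{He}, the theorem applies to the $f$-Hodge Laplacian on $p$-forms. This operator has the form \eqref{eq:L}, with $A$ the weighted Weitzenb\"ock term $\mathcal R_f$.

\begin{corollary}[Betti number estimates]\label{cor:betti}
Suppose that $|\Ric|\le\frac1{5n}f$ outside a compact set, and that $\mathcal R_f\ge-K$ on $p$-forms, where $K\ge0$. Then
\[
b_p(M)\le\binom np e^n\Bigl(1+\frac{4K}n\Bigr)^n .
\]
If \eqref{eq:growth} holds, then also $b_p(M)\le C(n)C_Ve^{-\bm\mu}\binom np(1+K)^{(n+\beta)/2}$.
\end{corollary}

Section~\ref{sec:prelim} states the facts about shrinkers that we use. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and is not needed for the main theorem. Section~\ref{sec:sup} contains the sup norm estimate, from which Section~\ref{sec:counting} deduces Theorem~\ref{thm:counting} and the corollaries.

% =====================================================
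\section{The shrinker identities and their consequences}\label{sec:prelim}

The trace of \eqref{eq:shrinker} is $S+\Delta f=\frac n2$. We quote three published results. First, $S\ge0$ by Chen~\cite{Chen}, so that
\begin{equation}\label{eq:basic}
0\le S\le f,\qquad|\nabla f|\le\sqrt f .
\end{equation}
Second, by Cao--Zhou~\cite{CaoZhou}, $2\sqrt f$ differs from the distance to a fixed point $o$ by a bounded function, and $\Vol B(o,r)=O(r^n)$. In particular each $\Omega_R$ is compact, and $f^ke^{-sf}$ is integrable for all $k\ge0$ and $s>0$. Third, by Li--Wang~\cite[Theorem~1]{LiWang},
\begin{equation}\label{eq:LSI}
\int_Mw^2\log w^2\,dv\le\tau\int_M\bigl(4|\nabla w|^2+Sw^2\bigr)dv-\bm\mu-n-\frac n2\log(4\pi\tau)
\end{equation}
for every $\tau>0$ and every compactly supported Lipschitz function $w$ with $\int w^2dv=1$. From now on all integrals and norms refer to the unweighted measure $dv$.

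\medskip\noindent
\textbf{Conjugation.}
Multiplication by $e^{-f/2}$ is an isometry from $L^2(e^{-f}dv)$ onto $L^2(dv)$. The product rule gives
\[
e^{-f/2}Le^{f/2}=-\Delta+\tfrac14|\nabla f|^2-\tfrac12\Delta f+A=-\Delta+\tfrac14(S+f-n)+A .
\]
We therefore work with
\begin{equation}\label{eq:H}
H:=4e^{-f/2}(L+C_A)e^{f/2}+n=-4\Delta+S+f+4(A+C_A).
\end{equation}
Each of the four terms on the right is nonnegative, and the first two give the energy in \eqref{eq:LSI}. The spectrum is discrete because $f$ is proper. An eigenvalue $\lambda$ of $L$ corresponds to the eigenvalue $n+4(\lambda+C_A)$ of $H$.

\medskip\noindent
\textbf{A weighted volume bound.}
The following form of the Cao--Zhou volume estimate (compare \cite{ChengZhouVolume}) is used only to cancel the entropy in \eqref{eq:universal}.

\begin{lemma}[Gaussian integrals]\label{lem:gauss}
For $0<s\le1$ we have $Z(s):=\int_Me^{-sf}\le e^{\bm\mu}(4\pi/s)^{n/2}$.
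\end{lemma}

\begin{proof}
The vector field $e^{-sf}\nabla f$ and its divergence
\[
\divg(e^{-sf}\nabla f)=\bigl(\tfrac n2-sf-(1-s)S\bigr)e^{-sf}
\]
are integrable, so the divergence has integral zero. Hence $\frac n2Z+sZ'=(1-s)\int Se^{-sf}\ge0$, and $s^{n/2}Z(s)\le Z(1)=(4\pi)^{n/2}e^{\bm\mu}$.
\end{proof}

% =====================================================
\section{Upper bounds for eigenvalues}\label{sec:upper}

Like \cite{He}, we use test functions on disjoint balls, in the manner of Li--Yau~\cite{LiYau}. The conformal change is replaced by the mean curvature computation of Wei--Wylie~\cite{WeiWylie}, which we include.

\begin{proposition}\label{prop:many}
There are $c_1,C_1>0$, depending only on $n$, such that
\[
\mathcal N_{-\Delta_f}(C_1R)\ge c_1R^{n/2}\Vol(\Omega_R),\qquad R\ge1 .
\]
\end{proposition}

\begin{proof}
Let $r=R^{-1/2}$ and $q\in\Omega_R$. By \eqref{eq:basic}, $\sqrt f$ is $\frac12$-Lipschitz, so $|\nabla f|\le\sqrt f\le3/r$ on $B(q,4r)$. Along a unit speed minimizing geodesic from $q$, let $J(t)$ be the volume density in polar coordinates and put $h=J'/J$. The Riccati inequality and \eqref{eq:shrinker} give $h'+h^2/(n-1)\le f''$, hence $(t^2h)'\le n-1+t^2f''$. Integrating, we find for $t<4r$ that
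\[
t^2h\le(n-1)t+t^2f'(t)-2\int_0^t\sigma f'(\sigma)\,d\sigma\le(n-1)t+6t^2/r .
\]
Set $J=0$ beyond the cut point. Then $t^{1-n}e^{-6t/r}J(t)$ is nonincreasing on $(0,4r)$ and tends to $1$ as $t\to0$. Consequently
\begin{equation}\label{eq:balls}
\Vol B(q,4r)\le C(n)r^n,\qquad\Vol B(q,2r)\le2^ne^6\Vol B(q,r).
\end{equation}

Take a maximal $4r$-separated set $q_1,\dots,q_N$ in $\Omega_R$. The balls $B(q_j,4r)$ cover $\Omega_R$, so $N\ge c_1r^{-n}\Vol(\Omega_R)$. The functions $\varphi_j=(2r-\dist(q_j,\cdot))_+$ vanish outside the disjoint balls $B(q_j,2r)$, on which $S+f\le18/r^2$. By \eqref{eq:balls},
\[
\int\bigl(4|\nabla\varphi_j|^2+(S+f)\varphi_j^2\bigr)\le76\Vol B(q_j,2r)\le C(n)\Vol B(q_j,r)\le C(n)R\int\varphi_j^2 .
\]
Now apply the min-max principle to \eqref{eq:H} with $L=-\Delta_f$ and $C_A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $R$ be the larger of $1+\frac n2$ and $\bigl((k+1)/(c_0c_1)\bigr)^{2/(n+\alpha)}$. Proposition~\ref{prop:many} gives $\mathcal N_{-\Delta_f}(C_1R)\ge k+1$. Thus $\lambda_k\le C_1R\le C(n,c_0)k^{2/(n+\alpha)}$.
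\end{proof}

% =====================================================
\section{Pointwise estimates for sums of eigensections}\label{sec:sup}

\noindent
\textbf{Setting.}
Let $D\subset M$ be a relatively compact domain with smooth, possibly empty, boundary, and let $a>0$. Let $u_1,\dots,u_N$ be orthonormal Dirichlet eigensections of $H$ on $D$ with eigenvalues at most $a$, where $N\ge1$, and let $W$ be their span. The elements of $W$ are smooth on $\overline D$ and vanish on $\partial D$. Since $H\ge0$,
\begin{equation}\label{eq:invariant}
Hu\in W\quad\text{and}\quad\|Hu\|_2\le a\|u\|_2\qquad\text{for all }u\in W .
\end{equation}

\begin{proposition}[Sup norm estimate]\label{prop:sup}
Every $u\in W$ satisfies
\[
\|u\|_\infty^2\le\Theta\,\|u\|_2^2,\qquad\text{where}\quad\Theta:=e^{-\bm\mu}\Bigl(\frac{ea}{8\pi n}\Bigr)^{n/2}.
\]
\end{proposition}

\begin{proof}
For $0<s<1$ put
\[
F(s)=\max\bigl\{\log\|u\|_{1/s}:u\in W,\ \|u\|_2=1\bigr\}.
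\]
By H\"older's inequality $F$ is a maximum of convex functions, so it is convex and locally Lipschitz. Also $F(\frac12)=0$.

Fix $s\in(0,\frac12)$ at which $F$ is differentiable. Let $u$ attain the maximum, and set $p=1/s$ and $w=(|u|/\|u\|_p)^{p/2}$. Extended by zero, $w$ is admissible in \eqref{eq:LSI}. The function $\sigma\mapsto\sigma\log\int|u|^{1/\sigma}$ touches $F$ from below at $s$, so the two have the same derivative there:
\begin{equation}\label{eq:derivative}
F'(s)=-\int w^2\log w^2 .
\end{equation}

By \eqref{eq:invariant} and the maximality of $u$,
\[
\|Hu\|_p\le e^{F(s)}\|Hu\|_2\le a\|u\|_p .
\]
Pair $Hu$ with $|u|^{p-2}u$, which is $C^1$ and vanishes on $\partial D$. Using H\"older's inequality, dropping the last two terms of \eqref{eq:H} and integrating by parts, we get
\[
a\|u\|_p^p\ge\operatorname{Re}\int\langle Hu,|u|^{p-2}u\rangle
\ge\int\Bigl(4|u|^{p-2}\bigl(|\nabla u|^2+(p-2)\bigl|\nabla|u|\bigr|^2\bigr)+S|u|^p\Bigr).
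\]
Put $\theta=4(p-1)/p^2=4s(1-s)\le1$. Divide by $\|u\|_p^p$, and use Kato's inequality $|\nabla u|\ge\bigl|\nabla|u|\bigr|$ and then $S\ge0$:
\[
a\ge\int\bigl(4\theta|\nabla w|^2+Sw^2\bigr)\ge\theta\int\bigl(4|\nabla w|^2+Sw^2\bigr).
\]
Hence \eqref{eq:derivative} and \eqref{eq:LSI} with $\tau=n\theta/(2a)$ give
\[
-F'(s)\le-\bm\mu+\frac n2\log\frac a{8\pi en}-\frac n2\log\bigl(s(1-s)\bigr).
\]
This holds for almost every $s\in(0,\frac12)$. Since $\int_0^{1/2}\log(s(1-s))\,ds=-1$, integration yields
\[
\limsup_{s\to0}2F(s)\le-\bm\mu+\frac n2\log\frac a{8\pi en}+n=\log\Theta .
\]
The proposition follows, because $\|u\|_p\to\|u\|_\infty$ as $p\to\infty$ for each $u\in W$.
\end{proof}

\begin{corollary}[Density bound]\label{cor:density}
The function $\rho=\sum_{i=1}^N|u_i|^2$ satisfies $\rho\le\rank(E)\,\Theta$ on $D$.
\end{corollary}

\begin{proof}
Given $x\in D$ and a unit vector $\xi\in E_x$, let $u=\sum_i\langle\xi,u_i(x)\rangle u_i$. Then
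\[
\sum_i|\langle u_i(x),\xi\rangle|^2=\|u\|_2^2=\langle u(x),\xi\rangle\le\Theta^{1/2}\|u\|_2 ,
\]
so the left side is at most $\Theta$. Sum over $\xi$ in an orthonormal basis of $E_x$.
\end{proof}

% =====================================================
\section{The counting function estimate}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Let $N=\mathcal N_L(\lambda)$, which we may assume is positive. The right sides of \eqref{eq:universal} and \eqref{eq:volume} are right continuous in $a$, so it suffices to prove both bounds for every $a>n+4(\lambda+C_A)$.

Compactly supported smooth sections are dense in the form domain of $H$. Hence there is an $N$-dimensional space of such sections on which $\int\langle Hu,u\rangle\le a\|u\|_2^2$. Choose a smooth relatively compact domain $D$ containing their supports. By the min-max principle, $H$ has orthonormal Dirichlet eigensections $u_1,\dots,u_N$ on $D$ with eigenvalues at most $a$. By \eqref{eq:H} and Corollary~\ref{cor:density}, their density $\rho=\sum|u_i|^2$, extended by zero, satisfies
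\[
\int\rho=N,\qquad\int f\rho\le\sum_i\int\langle Hu_i,u_i\rangle\le aN,\qquad\rho\le\rank(E)\,\Theta .
\]
Since $f\ge0$, Chebyshev's inequality gives
\[
\frac N2\le\int_{\Omega_{2a}}\rho\le\rank(E)\,\Theta\,\Vol(\Omega_{2a}).
\]
This is \eqref{eq:volume}, and \eqref{eq:beta} follows from it. For \eqref{eq:universal}, apply Jensen's inequality to the probability density $\rho/N$, and then Lemma~\ref{lem:gauss}, with $s=n/(2a)$:
\[
Ne^{-n/2}\le\int e^{-sf}\rho\le\rank(E)\,\Theta\,e^{\bm\mu}\Bigl(\frac{8\pi a}n\Bigr)^{n/2}=\rank(E)\,e^{n/2}\Bigl(\frac an\Bigr)^n.\qedhere
\]
\end{proof}

\medskip\noindent
\textbf{The corollaries.}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Apply \eqref{eq:universal} and \eqref{eq:beta} to $L=-\Delta_f$ with $\lambda=\lambda_k$. We have $k\le\mathcal N_L(\lambda_k)$, and $1+\lambda_k\le3\lambda_k$ because $\lambda_k\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
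He's Hodge theorem \cite[Theorem~1.4]{HeL2} states that, when $|\Ric|\le\frac1{5n}f$ outside a compact set, the kernel of the $f$-Hodge Laplacian $L$ on $p$-forms in $L^2(e^{-f}dv)$ has dimension $b_p(M)$. So $b_p(M)\le\mathcal N_L(0)$. Use Theorem~\ref{thm:counting} with $C_A=K$ and $\rank(E)=\binom np$.
\end{proof}

\begin{remark}[The entropy factor]\label{rem:entropy}
Let $Y_j=\mathbb S^3(2)/\mathbb Z_j$, where $\mathbb Z_j$ acts along the Hopf fibres. These shrinkers have $f=\frac32$ and $\mathcal N_{-\Delta_f}(0)=1$, while their volumes tend to zero. Hence $e^{-\bm\mu}$ cannot be deleted from \eqref{eq:volume} or \eqref{eq:beta}.

One can still ask whether $C_Ve^{-\bm\mu}$ in \eqref{eq:beta} may be replaced by a constant $C(n,C_V)$, as in the statement of \cite[Theorem~1.2]{He}. Suppose this were so for $\beta=1$, and let $X^m$ be any compact shrinker. For large $j$ the product $M_j=X\times X\times X\times Y_j$, of dimension $3m+3$, satisfies \eqref{eq:growth} with $\beta=1$ and any prescribed $C_V$. Functions pulled back from $\mathbb S^2$ give $Y_j$ at least $c\lambda$ eigenvalues in $[0,\lambda]$, with $c>0$ independent of $j$. The scalar counting functions would therefore satisfy
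\[
c\lambda\,\mathcal N_X(\lambda)^3\le\mathcal N_{M_j}(4\lambda)\le C(m)\lambda^{(3m+4)/2},\qquad\lambda\ge1 .
\]
By Proposition~\ref{prop:many}, every compact shrinker of dimension $m$ would then have $\Vol(\Omega_R)\le C(m)R^{1/3}$ for $R\ge1$. On a noncompact shrinker, $\Vol(\Omega_R)$ grows at least like $R^{1/2}$ by Munteanu--Wang~\cite{MunteanuWang}. It would follow that no noncompact shrinker is a smooth pointed limit of compact ones. We know of no proof of this.
\end{remark}

% =====================================================
\end{document}
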